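\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{query}[thm]{Question}

\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\phi}{\varphi}

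\begin{document}

\title{The degree spectra of first-order theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C57, 03D45, 03C62}

\keywords{degree spectra of theories, countable models, models of arithmetic,
Scott sets}

\begin{abstract}
We characterize the degree spectra of complete first-order theories, that is,
the classes $\{X : X \text{ computes a model of } T\}$. A spectrum is bounded
from above in terms of the quantifier fragments of the theory, is bounded from
below by a theorem of Knight, and is definable at level $\omega+1$. We prove
that every upward closed class obeying these three constraints is a spectrum.
In particular, an upward closed class which is nonmeager or has positive
measure is a spectrum exactly when it is lightface $\Sigma^0_{\omega+1}$ and
contains all nonstandard models of true arithmetic. We also characterize the
spectra of incomplete theories and of boundedly axiomatizable complete
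theories.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We determine the possible answers to the question of which oracles compute a
model of a given first-order theory~$T$. Following Andrews and
Miller~\cite{AM15}, the class of these oracles is called the \emph{spectrum}
of~$T$. It is the Muchnik degree of the set $\Mod(T)$ of countable models.
Andrews, Gonzalez, Lempp, Rossegger and Zhu~\cite{AGLRZ} studied the same set
under Wadge reducibility. They proved that, for complete~$T$, it is
$\boldsymbol\Pi^0_\omega$-complete unless $T$ has axioms of bounded quantifier
complexity. Their reductions come from a theorem of Knight~\cite{Kn99}, which
builds a model of~$T$ from an enumeration of a Scott set together with
approximations to the fragments $T\cap\exists_n$.

Knight's theorem puts certain oracles into the spectrum of a complete theory.
There are two further constraints, both easy: every $X$ in the spectrum makes
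$T\cap\exists_n$ uniformly $\Sigma^0_n(X)$, and membership in the spectrum is a
$\Sigma^0_2$ property of $X^{(\omega)}$ and~$T$. Our main result,
Theorem~\ref{thm:main}, says that there are no others. If an upward closed
class satisfies the three constraints, with an arbitrary sequence of sets in
place of the fragments, then it is the spectrum of a complete theory.

In two cases the sequence can be removed from the statement. An upward closed
class which is nonmeager, or has positive measure, or has an arithmetical
member is the spectrum of a complete theory exactly when it is lightface
$\Sigma^0_{\omega+1}$ and contains all nonstandard models of true
arithmetic~$\TA$. And an upward closed class is the spectrum of a boundedly
axiomatizable complete theory exactly when it is arithmetical in one of its
members, and that member is computable from a fixed finite jump of every
member. Thus every arithmetical mass problem with an arithmetical solution is
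Muchnik equivalent to the problem of building a model of some complete theory.

The closest earlier result is Solovay's theorem that Knight's sufficient
condition is also necessary for the completions of~$\PA$ other than~$\TA$;
see~\cite{Kn99}. For general theories, previous work supplied examples and
necessary conditions. Andrews and Miller~\cite{AM15} realized the PA degrees,
the upward closure of the $1$-random degrees, and a union of two cones, and
they excluded the nonhyperarithmetical degrees. Andrews and Knight~\cite{AK13}
realized the degrees of nonstandard models of~$\TA$. Andrews, Cai,
Diamondstone, Lempp and Miller~\cite{ACDLM} showed that this is the least
spectrum of a theory with uniformly arithmetical fragments, and they
constructed spectra containing almost every degree. To our knowledge, no
characterization was known. The corresponding problem for the degree spectra of
single structures, which go back to Richter~\cite{Ri81} and Knight~\cite{Kn86},
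is not addressed here.

The difficulty in realizing a class~$\cP$ is to make the theory complete. One
can add a predicate to~$\TA$, with axioms placing it in~$\cP$, but a completion
then fixes all arithmetical properties of the predicate. Instead, we let each
element of a model make a sequence of attempts to exhibit a member of~$\cP$.
It may abandon its attempts so far at any time, at the price of revealing one
more bit of a hidden set. No formula can say that an attempt will never be
abandoned, so the theory does not depend on the member of~$\cP$ used to build
the model. If some element abandons only finitely many attempts, the model
computes a member of~$\cP$. If none does, the revealed sets form a Scott set,
and the model satisfies the hypothesis of Knight's theorem. We borrow two
devices: Marker extensions~\cite{Ma89}, and the use of a dense set of paths
through a tree as a model, as in~\cite{AM15}.

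\section{Preliminaries}\label{sec:prelim}

Languages are computable and relational; a function symbol stands for its
graph. Theories are consistent and deductively closed, and have no finite
models. We write $\exists_n$ for the set of prenex sentences with $n$
alternating, possibly empty, blocks of quantifiers, the first existential, and
$\forall_n$ for its dual. We let $\Spec(T)$ be the class of all $X\in2^\omega$
which compute the atomic diagram of a model of~$T$ with universe~$\omega$. A
\emph{theory spectrum} is the spectrum of a complete theory. Upward closure
always refers to~$\le_T$. We use a computable pairing bijection with
$\langle n,m\rangle\ge n$.

A nonempty family of subsets of~$\omega$ is a \emph{Scott set} if it is a Turing
ideal in which every infinite binary tree has a path. A set~$r$
\emph{enumerates} the family of its columns~$r^{[j]}$. Throughout,
$\vec A=(A_n)_{n\ge1}$ is a sequence of subsets of~$\omega$, and
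$A=\{\langle n,m\rangle: m\in A_n\}$ is its join.

\begin{defn}\label{def:classes}
Fix a sequence~$\vec A$.
\begin{enumerate}
\item $\cE(\vec A)$ is the class of~$X$ such that $A_n$ is $\Sigma^0_n(X)$,
uniformly in~$n$.
\item $\cK(\vec A)$ is the class of~$X$ for which there are an enumeration
$r\le_T X$ of a Scott set and functions~$t_n$, uniformly $\Delta^0_n(X)$, with
the following properties: $r^{[t_n(s)]}\subseteq A_n$ for all~$s$, and
$t_n(s)$ converges to some~$j$ with $r^{[j]}=A_n$.
\item A class is \emph{$\Pi^0_\omega$ over~$\vec A$} if it equals
$\{X:\Theta(X^{(\omega)},A)\}$ for a $\Pi^0_1$ predicate~$\Theta$. It is
\emph{$\Sigma^0_{\omega+1}$ over~$\vec A$} if the same holds for a $\Sigma^0_2$
predicate~$\Theta$.
\end{enumerate}
\end{defn}

The classes $\cE(\vec A)$ underlie Soskov's $\omega$-enumeration
degrees~\cite{So07}. Both $\cE(\vec A)$ and $\cK(\vec A)$ are upward closed, and
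$\cK(\vec A)\subseteq\cE(\vec A)$. The class $\cK(\vec A)$ is nonempty, since
$A^{(\omega)}$ enumerates the sets arithmetical in~$A$. If
$A\le_T\emptyset^{(\omega)}$, then (3) defines the usual lightface pointclasses.

We quote two theorems. The first is \cite[Theorem~2.5]{Kn99}, restated
as \cite[Theorem~5.1]{AGLRZ}. For the second, see \cite{MM84,Kn99}.

\begin{thm}[Knight]\label{thm:knight}
If $T$ is complete and $A_n=T\cap\exists_n$, then
$\cK(\vec A)\subseteq\Spec(T)$.
\end{thm}

\begin{thm}[Solovay, Marker]\label{thm:solovay}
A set computes a nonstandard model of\/~$\TA$ if and only if it computes an
enumeration of a Scott set containing all arithmetical sets.
\end{thm}

We write $\cN$ for the class of sets described in Theorem~\ref{thm:solovay}.
Membership in $\cK(\vec A)$ will be verified as follows.

\begin{lem}\label{lem:flags}
Let $r\le_T X$ enumerate a Scott set, and let $P_n,Q_n\subseteq\omega$ be
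$\Sigma^0_n(X)$, uniformly in~$n$. Suppose that $r^{[j]}\subseteq A_n$ for
$j\in P_n$, that $r^{[j]}\supseteq A_n$ for $j\notin Q_n$, and that
$P_n\setminus Q_n\ne\emptyset$. Then $X\in\cK(\vec A)$.
\end{lem}

\begin{proof}
Using $X^{(n-1)}$, list $P_n$ as $j_0,j_1,\dots$ and enumerate~$Q_n$. Let
$t_n(s)$ be the first of $j_0,\dots,j_s$ which has not entered~$Q_n$ by
step~$s$, or $j_0$ if there is none. Then $t_n(s)\in P_n$ for all~$s$, and
$t_n(s)$ converges to a member of $P_n\setminus Q_n$.
\end{proof}

The next standard fact is needed only for the corollaries.

\begin{lem}\label{lem:large}
If $\cE(\vec A)$ is nonmeager or has positive measure, then $A_n$ is
$\Sigma^0_n$, uniformly in~$n$.
\end{lem}

\begin{proof}
There are countably many possible uniform definitions of~$\vec A$ from~$X$. So
there are a string~$\tau$ and one such definition which is correct for
comeagerly many $X\in[\tau]$, or on more than half of the measure of~$[\tau]$.
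Then $m\in A_n$ if and only if the $\Sigma^0_n$ class of those~$X$ for which
the definition puts~$m$ into~$A_n$ is nonmeager in~$[\tau]$, or has more than
half of its measure, respectively. Both conditions are uniformly~$\Sigma^0_n$;
see~\cite{Ke73}.
\end{proof}

\section{Theories of arbitrary quantifier complexity}\label{sec:general}

The characterization of theory spectra is the following.

\begin{thm}\label{thm:main}
An upward closed class $\cS\subseteq2^\omega$ is the spectrum of a complete
first-order theory if and only if there is a sequence~$\vec A$ such that
\[
\cK(\vec A)\subseteq\cS\subseteq\cE(\vec A)
\]
and $\cS$ is $\Sigma^0_{\omega+1}$ over~$\vec A$.
\end{thm}

It rests on a realization theorem, which is proved in
Section~\ref{sec:proofs}.

\begin{thm}\label{thm:realize}
Let $\cP\subseteq\cE(\vec A)$ be nonempty and $\Pi^0_\omega$ over~$\vec A$.
There is a complete theory~$T$ such that $\cP\subseteq\Spec(T)$, and every
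$X\in\Spec(T)$ computes a member of~$\cP$ or belongs to~$\cK(\vec A)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cS=\Spec(T)$ with $T$ complete, and put $A_n=T\cap\exists_n$. The first
inclusion is Theorem~\ref{thm:knight}. The second holds because the
$\exists_n$-theory of an $X$-computable structure is uniformly
$\Sigma^0_n(X)$. Also, $X\in\cS$ if and only if there is~$e$ such that
$\Phi_e^X$ is the diagram of a structure satisfying every sentence in
every~$A_n$. The oracle $X^{(\omega)}$ decides whether $\Phi^X_e$ is a diagram
and whether it satisfies a given sentence. So $\cS$ is $\Sigma^0_{\omega+1}$
over~$\vec A$.

Conversely, let $\vec A$ be as in the statement. Write $\cS=\bigcup_e\cS_e$
with the $\cS_e$ uniformly $\Pi^0_\omega$ over~$\vec A$, and let
\begin{equation}\label{eq:tag}
\cP=\{0^e1^\frown X : e\in\omega,\ X\in\cS_e\}.
\end{equation}
From $Y^{(\omega)}$ we can decide whether $Y$ has the form $0^e1^\frown X$ and,
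if so, compute $e$ and~$X^{(\omega)}$. Hence $\cP$ is $\Pi^0_\omega$
over~$\vec A$. Its upward closure is~$\cS$, so it is nonempty and contained
in~$\cE(\vec A)$. Theorem~\ref{thm:realize} gives a complete~$T$ with
$\cS\subseteq\Spec(T)\subseteq\cS\cup\cK(\vec A)=\cS$.
\end{proof}

Most classes studied in computability theory fall under the next corollary.
The containment of~$\cN$ in its forward direction is due to~\cite{ACDLM}.

\begin{cor}\label{cor:lightface}
Let $\cS$ be an upward closed class which is nonmeager, or has positive
measure, or has an arithmetical member. Then $\cS$ is a theory spectrum if and
only if it is lightface $\Sigma^0_{\omega+1}$ and contains~$\cN$.
\end{cor}

\begin{proof}
For the backward direction take $A_n=\emptyset^{(n)}$. Then
$\cE(\vec A)=2^\omega$, and $\cK(\vec A)\subseteq\cN$ by
Theorem~\ref{thm:solovay}.

For the forward direction take $\vec A$ from Theorem~\ref{thm:main}. By
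Lemma~\ref{lem:large}, or by using an arithmetical member of $\cE(\vec A)$, we
can find an arithmetical definition of~$A_n$ effectively in~$n$. Thus
$A\le_T\emptyset^{(\omega)}$, and $\cS$ is lightface $\Sigma^0_{\omega+1}$. Now
let $r\le_T X$ enumerate a Scott set containing the arithmetical sets. The
relation $r^{[j]}=(r^{[i]})'$ is $\Pi^0_2(X)$. So $X''$ can uniformly find
columns equal to the sets~$\emptyset^{(k)}$, and then columns equal to the
sets~$A_n$. This gives constant functions~$t_n$ for $n\ge3$, and we supply $t_1$
and~$t_2$ nonuniformly. Hence $X\in\cK(\vec A)\subseteq\cS$.
\end{proof}

\begin{example}\label{ex:nonarith}
The nonarithmetical sets form a theory spectrum, since this class is comeager,
is lightface~$\Pi^0_\omega$, and contains~$\cN$. Harrison-Trainor~\cite{HT25}
showed that it is also the spectrum of a structure.
\end{example}

The requirement that $\cS$ contain~$\cN$ can fail for natural classes.

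\begin{example}\label{ex:generic}
The upward closure of the arithmetically generic sets is comeager and lightface
$\Sigma^0_{\omega+1}$, but it is not a theory spectrum.
\end{example}

\begin{proof}
An arithmetically generic set computes a function which has no arithmetical
bound. So it suffices to find $r\in\cN$ computing no such function. We combine
the hyperimmune-free basis argument of Jockusch and Soare~\cite{JS72} with
Ku\v cera's method of coding by the recursion theorem.

Let $(\Psi_e)$ list the $\{0,1\}$-valued Turing functionals. Call~$r$
\emph{universal} if, for all $k$ and~$e$, the column $r^{[\langle k,e\rangle]}$
extends the partial function~$\Psi_e^Z$, where $Z$ is the join of the first~$k$
columns. The universal sets form a nonempty $\Pi^0_1$ class, and each of them
enumerates a Scott set. We build a decreasing sequence of nonempty
classes~$\cQ$ of universal sets. Each~$\cQ$ fixes the first~$k$ columns, for
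some~$k$, their join~$Z$ is arithmetical, and $\cQ$ is $\Pi^0_1(Z)$.

To make a given arithmetical set~$Y$ a column, use the recursion theorem to
find~$e$ such that $\Psi_e^Z$ behaves as follows. It searches for a
string~$\tau$ which is an initial segment of $r^{[\langle k,e\rangle]}$ for no
$r\in\cQ$, and copies the first one it finds. By universality, the search
fails. By compactness, some $r\in\cQ$ has $r^{[\langle k,e\rangle]}=Y$, and we
can take this $r$ to be arithmetical. Shrink $\cQ$ by fixing the first
$\langle k,e\rangle+1$ columns to be those of~$r$.

To deal with a functional~$\Phi$, pass to
$\{r\in\cQ:\Phi^r(m){\uparrow}\}$ if this class is nonempty for some~$m$.
Otherwise compactness gives a $Z$-computable bound on~$\Phi^r$ for all
$r\in\cQ$. After all $Y$ and~$\Phi$ have been treated, any~$r$ in the
intersection is as required.
\end{proof}

Next we extend the example of two cones from~\cite{AM15}.

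\begin{cor}\label{cor:cones}
Suppose that $B_i\le_T B_j^{(\omega)}$ for all $i,j\le k$. The union~$\cS$ of
the cones above $B_0,\dots,B_k$ is a theory spectrum if and only if one of
the~$B_i$ is arithmetical in each of the others.
\end{cor}

\begin{proof}
Suppose that $B_0\le_T B_j^{(d)}$ for all~$j$. Let $A_n=B_0^{(n-d)}$ for $n>d$,
and $A_n=\emptyset$ otherwise. Then $\cK(\vec A)\subseteq\cS\subseteq
\cE(\vec A)$. Since $A$ computes every~$B_j$, the class~$\cS$ is
$\Sigma^0_{\omega+1}$ over~$\vec A$, and Theorem~\ref{thm:main} applies.

The converse is a cone avoidance argument in the style of~\cite{Ri81}. Let
$\cS=\Spec(T)$. Each $T\cap\exists_n$ is arithmetical in each~$B_j$, so it
suffices to show that some $T\cap\exists_n$ computes some~$B_i$. Suppose not,
and build a model by a Henkin construction with finite conditions. Given a
condition~$\phi$, some $T\cap\exists_n$ decides which finite pieces~$\delta$ of
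an atomic diagram are consistent with~$\phi$. So for any $e$ and~$i$ there is~$m$
such that either some such~$\delta$ gives
$\Phi_e^\delta(m){\downarrow}\ne B_i(m)$, or none gives
$\Phi_e^\delta(m){\downarrow}$. In the first case we add~$\delta$ to~$\phi$. The
resulting model computes no~$B_i$, a contradiction.
\end{proof}

Without completeness, the single sequence becomes a closed set of sequences, in
the product topology. This case is much easier, and it is proved along the way
in Section~\ref{sec:proofs}.

\begin{prop}\label{prop:incomplete}
An upward closed class~$\cS$ is the spectrum of a possibly incomplete theory if
and only if it is a countable union of intersections of arithmetical classes
and there is a nonempty closed set~$\fA$ of sequences such that
\[
\bigcup_{\vec A\in\fA}\cK(\vec A)\subseteq\cS\subseteq
\bigcup_{\vec A\in\fA}\cE(\vec A).
\]
\end{prop}

\section{Theories of bounded quantifier complexity}\label{sec:bounded}

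As in~\cite{AGLRZ}, a theory is \emph{boundedly axiomatizable} when it can be
axiomatized by $\forall_n$-sentences for a single~$n$. The spectra of such
theories are related to a notion of Fokina, Semukhin and
Turetsky~\cite{FST19}. For $n\ge1$, the \emph{$\Sigma_n$-spectrum} of a
countably infinite structure is the class of sets computing a structure with
the same $\exists_n$-theory. In this section, $A$ denotes a single set.

\begin{thm}\label{thm:bounded}
For an upward closed class~$\cS$, the following are equivalent.
\begin{enumerate}
\item $\cS$ is the spectrum of a boundedly axiomatizable complete theory.
\item $\cS$ is a $\Sigma_n$-spectrum for some~$n$.
\item There are $A\in\cS$ and $d\in\omega$ such that $\cS$ is arithmetical
in~$A$ and $A\le_T X^{(d)}$ for all $X\in\cS$.
\end{enumerate}
\end{thm}

The substantial implication is the next lemma. Its proof, in
Section~\ref{sec:proofs}, is a variation on that of Theorem~\ref{thm:realize}.

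\begin{lem}\label{lem:boundedrealize}
Every upward closed class satisfying \textup{(3)} is the spectrum of a
boundedly axiomatizable complete theory.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $T$ is complete and $\forall_n$-axiomatizable, then $\Spec(T)$ is the
$\Sigma_n$-spectrum of any countable model of~$T$. So (1) implies~(2).

Assume (2), let $E$ be the $\exists_n$-theory in question, and let $A=E'$. Then
$A\le_T X^{(n+1)}$ for all $X\in\cS$. The sentences in~$E$ and the negations of
the other $\exists_n$-sentences form a consistent $E$-computable set. So $A$
computes a model of this set, that is, $A\in\cS$. As satisfaction of
$\exists_n$-sentences is arithmetical, $\cS$ is arithmetical in~$A$. This
gives~(3), and (3) implies (1) by Lemma~\ref{lem:boundedrealize}.
\end{proof}

\begin{cor}\label{cor:arith}
If $\cP$ is an arithmetical class with an arithmetical member, then its upward
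closure is the spectrum of a boundedly axiomatizable complete theory. Every
spectrum of such a theory which is nonmeager or has positive measure arises in
this way.
\end{cor}

\begin{proof}
For the first statement, let $A$ in (3) be the arithmetical member. For the
second, the set~$A$ in~(3) is arithmetical by Lemma~\ref{lem:large}, applied to
the sequence with $A_{d+1}=A$ and all other terms empty.
\end{proof}

For instance, $\cP$ can be any nonempty $\Pi^0_1$ subclass of~$2^\omega$. It can
also be the class of graphs of diagonally noncomputable functions, of cohesive
sets, of sets of minimal degree, or of $n$-random or $n$-generic sets for a
fixed~$n$. The last case contrasts with Example~\ref{ex:generic}.

No single bound on the axioms suffices for all of these spectra.

\begin{example}\label{ex:hierarchy}
For $n\ge1$, the class $\{X:X\not\le_T\emptyset^{(n)}\}$ is the spectrum of a
boundedly axiomatizable complete theory, but not of a $\forall_n$-axiomatizable
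one.
\end{example}

\begin{proof}
Corollary~\ref{cor:arith} gives the first claim. If $T$ is complete and has a
comeager spectrum, then $T\cap\exists_n\le_T\emptyset^{(n)}$ by
Lemma~\ref{lem:large}. If $T$ is also $\forall_n$-axiomatizable, then
$\emptyset^{(n)}$ computes~$T$, and hence a model of~$T$.
\end{proof}

The same argument shows that no complete theory with the spectrum of
Example~\ref{ex:nonarith} is boundedly axiomatizable. By
\cite[Theorem~3.2]{AGLRZ}, every such theory has a
$\boldsymbol\Pi^0_\omega$-complete set of models.

Our results leave two refinements open. The theories built for
Theorem~\ref{thm:realize} interpret arithmetic, and by~\cite{ACDLM} the
class~$\cN$ is not the spectrum of an $\omega$-stable theory.

\begin{query}
Is every theory spectrum the spectrum of a stable theory? For fixed~$n$, which
classes are the spectra of complete $\forall_n$-axiomatizable theories?
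\end{query}

\section{Proofs of the realization results}\label{sec:proofs}

We begin with two lemmas. The first lets us prescribe the arithmetical level at
which each relation has to be presented. The second handles nonstandard
numbers. Proposition~\ref{prop:incomplete} follows directly from them. We then
prove Theorem~\ref{thm:realize} and adapt the argument to
Lemma~\ref{lem:boundedrealize}.

A \emph{graded language} is an infinite language with a computable assignment
of a \emph{level} $\ell(R)\ge1$ to each symbol~$R$. A set~$X$ \emph{presents} a
structure with an infinite computable universe if each~$R$ is
$\Sigma^0_{\ell(R)}(X)$, uniformly in~$R$. The following is a form of Marker's
extension~\cite{Ma89}; compare~\cite{So13}. The trees in the proof are those of
Hirschfeldt and White~\cite{HW02}.

\begin{lem}\label{lem:marker}
For every theory~$U$ in a graded language there is a theory~$U^*$ such that
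$X\in\Spec(U^*)$ if and only if $X$ presents a model of~$U$. If $U$ is complete,
so is~$U^*$. If $U$ is boundedly axiomatizable and the levels are bounded, then
$U^*$ is boundedly axiomatizable.
\end{lem}

\begin{proof}
Define rooted trees $\mathsf T_n$ and~$\mathsf F_n$ as follows. The tree
$\mathsf F_1$ is a single node, and $\mathsf T_1$ is a root with infinitely many
leaves as children. Below the root of $\mathsf F_{n+1}$ there are infinitely
many copies of~$\mathsf T_n$. Below the root of $\mathsf T_{n+1}$ there are
infinitely many copies of each of $\mathsf T_n$ and~$\mathsf F_n$. Let
$\theta_1(y)$ say that $y$ has a child, and let $\theta_{n+1}(y)$ say that $y$
has a child satisfying~$\neg\theta_n$. Then $\theta_n$ is equivalent to an
$\exists_n$-formula. It holds at the root of~$\mathsf T_n$ and fails at the root
of~$\mathsf F_n$.

Given a $\Sigma^0_n(X)$ statement, $X$ can uniformly build a tree, one node at a
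time, which is $\mathsf T_n$ if the statement is true and $\mathsf F_n$ if it is
false. For $n=1$, start adding leaves when the statement is verified. For
$\exists m\,\neg\phi(m)$ with $\phi\in\Sigma^0_n(X)$, attach to a root
infinitely many copies of~$\mathsf T_n$ and infinitely many copies of the tree
for each~$\phi(m)$.

For a countable $\cB\models U$, the structure $\cB^*$ consists of the universe
of~$\cB$, named by a predicate~$D$, and a separate tree for each symbol~$R$ and
each tuple~$\bar b$ of the right length. This tree is $\mathsf T_{\ell(R)}$ if
$R(\bar b)$ holds, and $\mathsf F_{\ell(R)}$ otherwise. For each~$R$ the
language has a relation linking each tuple to its root, and a child relation
for these trees. The symbol $R$ itself is omitted. Let $U^*$ be the common
theory of all the structures~$\cB^*$.

If $X$ presents~$\cB$, then $X$ computes a copy of~$\cB^*$ by the second
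paragraph. Conversely, in an $X$-computable model of~$U^*$, define $R(\bar b)$
on~$D$ to mean that the root linked to~$\bar b$ satisfies~$\theta_{\ell(R)}$.
This is an $\exists_{\ell(R)}$ definition. After renumbering~$D$, we obtain a
model of~$U$ presented by~$X$.

If $\cB\equiv\cC$, then $\cB^*\equiv\cC^*$. Indeed, consider an
Ehrenfeucht--Fra\"\i ss\'e game in a finite sublanguage. A move in the tree
over~$\bar b$ is answered by playing~$\bar b$ in a longer game between $\cB$
and~$\cC$, and choosing the same node in the tree over the response. The nodes
belonging to the remaining symbols are isolated points, infinitely many on each
side. So $U^*$ is complete if $U$ is.

For the last statement, translate a bounded axiomatization of~$U$ using the
above definitions. Add axioms saying that each tuple from~$D$ has exactly one
root for each appropriate~$R$, that the trees are disjoint from one another and
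from~$D$, that the relations hold nowhere else, and that the nodes at each depth
have the prescribed kinds and numbers of children. The kinds are described by
the formulas~$\theta_j$, and the heights are bounded. So these axioms have a
bounded number of quantifier alternations. A countable model of them consists
of some~$\cB^*$ with $\cB\models U$, and possibly some isolated points. Its
reducts to finite languages are isomorphic to those of~$\cB^*$, so it
satisfies~$U^*$.
\end{proof}

For $a\in\omega$, let $\tau_a$ be the string of binary digits of~$a$, least
significant first, with the most significant~$1$ removed; $\tau_0$ is empty. Let
$\mathbb N_{\vec A}$ be the expansion of $(\omega,+,\times)$ by the predicates
\[
P_n(a)\iff\tau_a^{-1}(1)\subseteq A_n,\qquad
Q_n(a)\iff\tau_a^{-1}(0)\cap A_n\ne\emptyset .
\]
We give $+$ and $\times$ level~$1$, and $P_n$ and~$Q_n$ level~$n$. Every member
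of $\cE(\vec A)$ presents~$\mathbb N_{\vec A}$. The next lemma adapts the
necessity half of Solovay's theorem.

\begin{lem}\label{lem:nonstandard}
Let $\fA$ be a nonempty closed set of sequences. If $X$ presents a nonstandard
model~$\cM$ of the common theory of $\{\mathbb N_{\vec A}:\vec A\in\fA\}$, then
$X\in\cK(\vec A)$ for some $\vec A\in\fA$.
\end{lem}

\begin{proof}
In each $\mathbb N_{\vec A}$, the set~$A_n$ is defined by the formula
$\alpha_n(x)$ saying $P_n(3\cdot2^x)$. So let
$A_n=\{m\in\omega:\cM\models\alpha_n(m)\}$. Every finite part of this sequence
occurs in a member of~$\fA$, since otherwise the theory would forbid it. As
$\fA$ is closed, $\vec A\in\fA$.

Fix a nonstandard $b\in\cM$. For $a\ge b$, let $r_a$ be the set of standard~$m$
such that the $m$th binary digit of~$a$ is~$1$. Adding a sufficiently large
nonstandard power of~$2$ to an element does not change its standard digits.
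Hence the $r_a$ make up the standard system of~$\cM$, which is a Scott
set~\cite{Sc62}. The operations of~$\cM$ have $X$-c.e.\ graphs and so are
$X$-computable. Thus $X$ can list the elements $a=b+c$. It can decide whether
$m\in r_a$ by finding $y\in\cM$ and a standard $z<2^{m+1}$ with $a=2^{m+1}y+z$.

The definitions of $P_n$ and~$Q_n$ from~$\alpha_n$ are first-order, so they hold
in~$\cM$. For $a\ge b$, it follows that $P_n(a)$ implies $r_a\subseteq A_n$, and
$\neg Q_n(a)$ implies $r_a\supseteq A_n$. The theory also says that arbitrarily
large~$a$ satisfy $P_n(a)\wedge\neg Q_n(a)$. Now apply Lemma~\ref{lem:flags}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incomplete}]
Given~$T$, let $\fA$ consist of the sequences $(T'\cap\exists_n)_n$ for the
completions~$T'$ of~$T$. This set is compact, and the two inclusions hold
completion by completion. Moreover,
\[
\Spec(T)=\bigcup_e\bigcap_{\phi\in T}
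\{X:\Phi_e^X\text{ is the diagram of a model of }\phi\}.
\]

Conversely, let $\cS=\bigcup_e\cS_e$, where each $\cS_e$ is an intersection of
arithmetical classes. The class~$\cP$ defined by~\eqref{eq:tag} is again such an
intersection, and its upward closure is~$\cS$. Let $U$ be the common theory of
the structures $(\mathbb N_{\vec A},Y,\omega\setminus Y)$ with $\vec A\in\fA$
and $Y\in\cP$, where the two new predicates have level~$1$. Each $Y\in\cP$
presents one of these structures. Suppose that $X$ presents a model of~$U$. If
the model is nonstandard, then $X\in\cS$ by Lemma~\ref{lem:nonstandard}. If it
is standard, then $X$ computes a set having every arithmetical property common
to the members of~$\cP$, and this set lies in~$\cP$. Thus $\Spec(U^*)=\cS$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realize}}\label{sec:realize}

We first replace~$\cP$ by a closed subset of Baire space. For $Y\in2^\omega$,
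define $J_Y\in\omega^\omega$ by its rows $J_Y^n(e)=J_Y(\langle n,e\rangle)$. Let
$J_Y^0=Y$, and let
\[
J^{n+1}_Y(e)=
\begin{cases}
s+1&\text{if $\Phi_e^{J^n_Y}(e)$ halts in exactly $s$ steps,}\\
0&\text{if it does not halt.}
\end{cases}
\]
Then $J^n_Y\equiv_T Y^{(n)}$ uniformly, and $\{J_Y:Y\in2^\omega\}$ is a
$\Pi^0_1$ subset of~$\omega^\omega$. Hence $G=\{J_Y:Y\in\cP\}$ is $\Pi^0_1(A)$.
Fix a computable predicate~$\Gamma$ such that
\begin{equation}\label{eq:G}
g\in G\iff\forall k\;\Gamma(g\res k,A\res k).
\end{equation}

Using an effective list of formulas, let $Z_0,Z_1,\dots$ be the sets definable
in $(\omega,+,\times,A_1,A_2,\dots)$, arranged so that $Z_{2n}=A_n$ for $n\ge1$.
They form a Turing ideal closed under the jump, and hence a Scott set. There is
a computable function~$h$ such that, for each $Y\in\cE(\vec A)$, the set $Z_j$
is computable from $Y^{(h(j))}$, uniformly in~$j$.

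\subsubsection*{Records}
A \emph{record} assigns a natural number to each of the following
\emph{coordinates}, to which we also assign levels.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{coordinate}&i&v(t)&g_t(\langle n,e\rangle)&u_j&w_{t,k}&p_n,\ q_n\\ \hline
\text{level}&1&1&n+1&h(j)+1&k+1&n
\end{array}
\]
There is one coordinate~$i$. The indices of the others range over~$\omega$,
except that $p_n$ and~$q_n$ exist only for $n\ge1$. We require
$v(t)\in\{0,1,2\}$ and $p_n,q_n\in\{0,1\}$. A number~$t$ is a \emph{tick} if
$v(t)\ne2$. The \emph{output}~$\rho$ of the record is the finite or infinite
binary sequence obtained by deleting all $2$'s from~$v$. The record is
\emph{valid} if the following hold for all $n$, $t$ and~$k$.
\begin{itemize}
\item[(V1)] $\rho(m)=Z_i(m)$ whenever $u_i\le m<|\rho|$.
\item[(V2)] If $p_n=1$, then $i=2n$ and $\rho^{-1}(1)\subseteq A_n$.
\item[(V3)] If $q_n=0$, then $i=2n$ and $\rho^{-1}(0)\cap A_n=\emptyset$.
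\item[(V4)] Either $\Gamma(g_t\res k,A\res k)$ holds or $t+w_{t,k}$ is a tick.
\end{itemize}
Thus $g_t$ is an attempt at a member of~$G$, which may fail only if there is a
tick at or after~$t$. Each tick reveals one bit of a finite variant of~$Z_i$.
Any violation of (V1)--(V4) is witnessed by finitely many coordinates, so the
valid records form a closed set.

Call $u_j$, $p_n$, $q_n$ and $w_{t,k}$ the \emph{auxiliary} coordinates. Once
the other coordinates are fixed, each auxiliary coordinate occurs in at most
one instance of (V1)--(V4), and no other auxiliary coordinate occurs in that
instance. We call a value for it \emph{legal} if it satisfies that instance, or
if there is no such instance.

A \emph{seed} is a finite partial record~$\pi$ with the following properties,
for some~$s$: it specifies~$i$; it specifies $v(t)$ exactly for $t\le s$; it
makes $s$ a tick; and it specifies no value of~$g_t$ for $t>s$. The set of seeds
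is computable. Given $Y\in\cP$ and a seed~$\pi$, define a record~$f^Y_\pi$ in
two steps.
\begin{enumerate}
\item Copy from~$\pi$ all the values it specifies for $i$, $v$ and the~$g_t$.
Let $v(t)=2$ for $t>s$. Let $g_t(m)=J_Y(m)$ wherever $\pi$ specifies no value.
\item Give each auxiliary coordinate the value specified by~$\pi$, if there is
one and it is legal. Otherwise use the default value
\[
u_j=s+1,\qquad p_n=0,\qquad q_n=1,\qquad w_{t,k}=\max(s-t,0).
\]
\end{enumerate}

\begin{claim}\label{cl:effective}
Let $Y\in\cP$. Each $f^Y_\pi$ is valid. The statements that $p_n=1$ and that
$q_n=1$ in~$f^Y_\pi$ are $\Sigma^0_n(Y)$. Any other coordinate, of level~$l$
say, is computable from~$Y^{(l-1)}$. All of this is uniform in~$\pi$ and the
coordinate.
\end{claim}

\begin{proof}
For validity it suffices to check that the defaults are legal. This is clear
for $p_n$ and~$q_n$, and it holds for~$u_j$ because $|\rho|\le s+1$. If
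$t\le s$, the default makes $t+w_{t,k}=s$, which is a tick. If $t>s$, then
$g_t=J_Y\in G$, so every value of $w_{t,k}$ is legal.

The values of $i$ and~$v$, and the finite string~$\rho$, are computable
from~$\pi$. The value $g_t(\langle n,e\rangle)$ is computable from~$Y^{(n)}$.
Now recall that $Y\in\cE(\vec A)$. Legality for~$u_j$ is decided by~$Z_j$, hence
by~$Y^{(h(j))}$. Legality for~$w_{t,k}$ is decided by $J_Y\res k$ and
$A\res k$, hence by~$Y^{(k)}$. We have $p_n=1$ exactly when $\pi$ specifies
$p_n=1$, and $i=2n$, and the finite set $\rho^{-1}(1)$ is contained in~$A_n$.
We have $q_n=1$ exactly when $\pi$ does not specify $q_n=0$, or $i\ne2n$, or
$\rho^{-1}(0)$ meets~$A_n$. Both conditions are~$\Sigma^0_n(Y)$.
\end{proof}

The next claim is the reason that the theory will not depend on~$Y$.

\begin{claim}\label{cl:dense}
Let $Y\in\cP$. For every valid record~$f$ and finite set~$F$ of coordinates,
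there is a seed~$\pi$ such that $f^Y_\pi$ agrees with~$f$ on~$F$.
\end{claim}

\begin{proof}
Enlarge~$F$ so that it contains~$i$ and so that, whenever it
contains~$w_{t,k}$, it contains $g_t(0),\dots,g_t(k-1)$ and $v(t+w)$, where $w$
is the value of~$w_{t,k}$ in~$f$. Choose $s$ larger than every~$t$ for which
$v(t)$ or some $g_t(m)$ is in~$F$. Let $\pi$ agree with~$f$ on~$F$ and on
$v(0),\dots,v(s-1)$. Let it also specify $v(s)=Z_i(m)$, where $m$ is the number
of ticks of~$f$ below~$s$. Then $\pi$ is a seed.

We check that the auxiliary values specified by~$\pi$ are legal. The output
of~$f^Y_\pi$ is an initial segment of the output of~$f$ followed by one bit,
and this bit agrees with~$Z_i$. Since $Z_i=A_n$ when $i=2n$, the extra bit
cannot violate (V1), (V2) or~(V3). For $w_{t,k}\in F$, the instance of (V4)
inspects only coordinates in~$F$, and it holds in~$f$.
\end{proof}

\subsubsection*{The theory}
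For $Y\in\cP$ we define a structure~$\cM_Y$. Its universe is split into two
parts by predicates $N$ and~$B$ of level~$1$. The part~$N$ is a copy
of~$\mathbb N_{\vec A}$. The part~$B$ consists of all pairs $x=(\pi,m)$, where
$\pi$ is a seed and $m\in\omega$, and we put $f_x=f^Y_\pi$. For each
coordinate~$\kappa$ other than the $p_n$ and~$q_n$ there is a separate function
symbol $F_\kappa\colon B\to N$, with the level of~$\kappa$, and
$F_\kappa(x)=f_x(\kappa)$. For $x\in B$, we let $P_n(x)$ hold if $p_n=1$
in~$f_x$, and $Q_n(x)$ hold if $q_n=1$ in~$f_x$. By Claim~\ref{cl:effective},
$Y$ presents~$\cM_Y$.

A finite sublanguage involves only a finite set~$F$ of coordinates. Consider an
assignment of values to~$F$. If it extends to a valid record, then by
Claim~\ref{cl:dense} infinitely many $x\in B$ realize it. If it does not, then
by Claim~\ref{cl:effective} none does. So for $Y,Y'\in\cP$, the reducts of
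$\cM_Y$ and~$\cM_{Y'}$ to this sublanguage are isomorphic, by a map which is the
identity on~$N$. Therefore all the~$\cM_Y$ have the same complete theory~$U$.
Let $T=U^*$. By Lemma~\ref{lem:marker}, $T$ is complete and
$\cP\subseteq\Spec(T)$.

\subsubsection*{Its models}
Let $X\in\Spec(T)$, so that $X$ presents some $\cM\models U$. The parts $N$
and~$B$ of~$\cM$ are complementary $X$-c.e.\ sets, so they are $X$-computable.
If $N$ is nonstandard, then Lemma~\ref{lem:nonstandard} with $\fA=\{\vec A\}$
shows that $X\in\cK(\vec A)$.

Suppose that $N$ is standard. Then $X$ computes its isomorphism with~$\omega$,
and each $x\in B$ determines an assignment~$f_x$ of numbers to all coordinates.
For each finite assignment which extends to no valid record, $U$ says that no
element of~$B$ realizes it. Since the valid records form a closed set, every
$f_x$ is a valid record. Its coordinates of level~$1$ are $X$-computable,
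uniformly in~$x$. There are two cases.

\emph{Case 1: some $f_x$ has only finitely many ticks.} Choose $t$ above all of
them. By (V4) and~\eqref{eq:G}, $g_t\in G$. Row~$0$ of~$g_t$ is therefore a
member of~$\cP$. It consists of coordinates of level~$1$, so $X$ computes it.

\emph{Case 2: every $f_x$ has infinitely many ticks.} Then the
outputs~$\rho_x$ are infinite and uniformly $X$-computable. By (V1), each is a
finite variant of some~$Z_j$, and so belongs to the Scott set
$\{Z_j:j\in\omega\}$. Conversely, fix~$j$ and consider the seed which specifies
only $i=j$, $v(0)=Z_j(0)$ and $u_j=0$. It shows that $U$ asserts the existence
of an element of~$B$ with $i=j$ and $u_j=0$. For such an~$x$ in~$\cM$, (V1)
gives $\rho_x=Z_j$. So the~$\rho_x$ enumerate exactly this Scott set.

In the same way, the seed specifying $i=2n$, $v(0)=A_n(0)$, $p_n=1$ and $q_n=0$
shows that some $x\in B$ satisfies $P_n(x)\wedge\neg Q_n(x)$. By (V2) and (V3),
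$P_n(x)$ implies $\rho_x\subseteq A_n$, and $\neg Q_n(x)$ implies
$\rho_x\supseteq A_n$. Since $P_n$ and~$Q_n$ have level~$n$,
Lemma~\ref{lem:flags} gives $X\in\cK(\vec A)$. This proves
Theorem~\ref{thm:realize}. \qed

\subsection{Proof of Lemma~\ref{lem:boundedrealize}}

Two features of the preceding theory stand in the way of a bounded
axiomatization: its levels are unbounded, and it contains~$\TA$. We remove them
in turn.

Let $A$ and~$d$ be as in Theorem~\ref{thm:bounded}(3). As $\cS$ is arithmetical
in~$A$, there are $c\ge1$ and~$e$ such that $Y\in\cS$ if and only if
$J^c_{Y\oplus A}(e)\ne0$. Let $\hat J_Y$ be the function with rows
\[
Y,\ J^0_{Y\oplus A},\ \dots,\ J^c_{Y\oplus A},\ 0,\ 0,\ \dots
\]
Then $G=\{\hat J_Y:Y\in\cS\}$ is $\Pi^0_1(A)$, and we choose~$\Gamma$ as
in~\eqref{eq:G}. Define records, validity and the~$f^Y_\pi$ as in
Section~\ref{sec:realize}, with $\cS$ in place of~$\cP$, with $\hat J_Y$ in
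place of~$J_Y$, and with $Z_j=A$ for all~$j$. We omit the coordinates $p_n$
and~$q_n$ and the conditions (V2) and~(V3). The coordinates $i$, $v(t)$ and
$g_t(\langle0,m\rangle)$ keep level~$1$, and all others get level $L=d+c+1$.
For $Y\in\cS$ we have $\hat J_Y\oplus A\le_T Y^{(L-1)}$. So
Claims~\ref{cl:effective} and~\ref{cl:dense} hold, with the same proofs.

For $Y\in\cS$, the structure~$\cM_Y$ now has two parts $B$ and~$W$, named by
predicates of level~$1$. The set $B$ and the records~$f_x$ are as before. The
set~$W$ consists of all triples $(x,\kappa,\tau)$, where $x\in B$, $\kappa$ is a
coordinate, and $\tau\in2^{<\omega}$. The remaining symbols are:
\begin{itemize}
\item predicates $V_{\kappa,m}$ on~$B$, with the level of~$\kappa$, where
$V_{\kappa,m}(x)$ holds if $f_x(\kappa)=m$;
\item predicates $R_j$ and~$R'_j$ on~$W$, of level~$1$, where $R_j$ holds of
$(x,\kappa,\tau)$ if $j<|\tau|$ and $\tau(j)=1$, and $R'_j$ is its complement
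in~$W$;
\item functions $H_\kappa\colon B\to W$, of level~$L$, where
$H_\kappa(x)=(x,\kappa,A\res f_x(\kappa))$.
\end{itemize}
Again $Y$ presents~$\cM_Y$.

The $H_\kappa$ are injections with disjoint ranges. Consider a finite
sublanguage containing $B$ and~$W$. The reduct of~$\cM_Y$ to it is a disjoint
union of finite components, each consisting of some $x\in B$ and its images,
together with the remaining points of~$W$. There are finitely many possible
isomorphism types of components. The type of the component of~$x$ depends on
finitely many coordinates of~$f_x$. By the two claims, the set of types that
occur is independent of~$Y$, and each occurs infinitely often. Among the
remaining points of~$W$, every pattern of the finitely many~$R_j$ occurs
infinitely often. This describes the reduct up to isomorphism, and the
description is a set of $\forall_3$-sentences. Hence all the~$\cM_Y$ have the
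same complete, $\forall_3$-axiomatizable theory~$U$. By Lemma~\ref{lem:marker},
$U^*$ is complete and boundedly axiomatizable, and $\cS\subseteq\Spec(U^*)$.

Now let $X$ present a model of~$U$. Suppose first that there are $x\in B$
and~$\kappa$ such that no $V_{\kappa,m}(x)$ holds. For each~$j$, the theory says
that if $V_{\kappa,m}(x)$ fails for all $m\le j$, then $R_j(H_\kappa(x))$ has
truth value~$A(j)$. Since $R_j$ and~$R'_j$ are uniformly $X$-c.e., $X$
computes~$A$ from the single element~$H_\kappa(x)$. As $A\in\cS$, we get
$X\in\cS$.

Otherwise, every $x\in B$ determines a record~$f_x$. As before, it is valid, and
its coordinates of level~$1$ are $X$-computable. The theory provides an~$x$ with
$i=0$ and $u_0=0$. If $f_x$ has infinitely many ticks, then its output is~$A$
by~(V1). If it has finitely many, then for large~$t$, row~$0$ of~$g_t$ is a
member of~$\cS$ by~(V4). In both cases $X$ computes a member of~$\cS$. Thus
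$\Spec(U^*)=\cS$. \qed

\end{document}
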